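\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Resilience to damage of graphs with degree correlations of
arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The known criteria for the absence of a percolation threshold on power
law graphs allow for correlations between adjacent vertices only. We
determine exactly which degree distributions force a locally tree-like
graph to be robust when all higher correlations are allowed. For
correlations of any finite range, the condition is that there be no
vertices of degree one and that $\langle d^2\rangle=\infty$. For
unrestricted range it becomes $\langle d\ln d\rangle=\infty$ if the
minimum degree is two, and $\langle d^{1+\epsilon}\rangle=\infty$ for
all $\epsilon>0$ if it is larger. For pair correlations, with degree
exponent $2<\gamma<3$ and no vertices of degree one, we also prove that
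the possible order parameter exponents form exactly the interval
$[\gamma-1,(\gamma-1)/(3-\gamma)]$.

\end{abstract}

\maketitle

Power law degree distributions, $p_d\sim d^{-\gamma}$, are a common
model for real networks, and much of their interest comes from their
response to random damage. In a random graph constrained only by its
degrees, a giant component survives the removal of any fraction $f<1$
of the vertices or edges precisely when $\langle d^2\rangle$ diverges
\cite{perc}. For $2<\gamma<3$ its size under edge removal vanishes as
$(1-f)^\beta$, with $\beta=1/(3-\gamma)$ \cite{cah02}.

Correlations change this picture \cite{n02}. V\'azquez and Moreno
\cite{vm03} expressed the threshold through the largest eigenvalue of
$C_{dd'}=(d'-1)p(d'|d)$, where $p(d'|d)$ is the degree distribution of
the neighbors of a vertex of degree $d$. They showed by examples that
$\langle d^2\rangle=\infty$ is neither necessary nor sufficient for
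robustness, and pointed out the need for a general criterion.
Bogu\~n\'a, Pastor-Satorras and Vespignani \cite{bpv03} argued that it
is sufficient when there are no leaves (vertices of degree one), and
stressed that higher order correlations might invalidate this
conclusion. Later studies of pair correlations found new exponents in
solvable models \cite{gdm08,hsi10,mh19} and a nonmonotonic dependence
of the threshold on assortativity \cite{vl26}. Real networks are also
correlated at longer distances \cite{fty18,dk}, and the effect of this
on percolation was posed as a question in Ref.~\cite{mh19}. The fragile
power law graphs without leaves that we know of rely on short cycles or
on an underlying geometry \cite{cycles}.

In this paper we treat locally tree-like graphs with correlations of
every order. We extend the threshold equation of Ref.~\cite{vm03} to
any finite range. We then obtain necessary and sufficient conditions
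for the degree distribution to guarantee robustness, both for finite
and for unrestricted range. In the absence of leaves, no correlation of
finite range restores the threshold when $\langle d^2\rangle=\infty$,
whereas correlations of unbounded range restore it for every
$\gamma>2$. Finally, we find all the values of $\beta$ that pair
correlations can produce for $2<\gamma<3$.

We work directly in the thermodynamic limit. By a \emph{network} we
mean the random rooted tree seen from a uniformly chosen vertex of a
locally tree-like graph as its size goes to infinity. The root has
degree distribution $p_d$, with $d\geq1$ and $\langle d\rangle<\infty$.
We write $m$ for the smallest degree and $q_d=dp_d/\langle d\rangle$.
Every network obeys the mass transport principle \cite{al07}: if
vertices send nonnegative amounts to one another, by a rule that
ignores the position of the root, then the root sends on average as
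much as it receives. The same holds for a randomly chosen directed
edge. In particular, an event of probability zero at the root almost
surely occurs nowhere.

Each edge is kept, or \emph{open}, independently with probability
$t=1-f$, and $S(t)$ is the probability that the root lies in an
infinite open cluster. This is the quantity computed in
Ref.~\cite{vm03}, and all our statements refer to it. For multitype
random graphs under standard conditions it is the size of the giant
component \cite{multi}. In general it is the fraction of vertices in
clusters of diverging size, so that $S=0$ always excludes a giant
component. The threshold is $t_c=1-f_c=\sup\{t:S(t)=0\}$. A network is
\emph{robust} if $t_c=0$ and \emph{fragile} otherwise. On a tree, vertex
removal gives $tS(t)$ instead of $S(t)$, with the same threshold.

The \emph{branch} of a directed edge $e$ is the part of the tree that
lies ahead of it. The \emph{children} of $e$ are the edges that leave
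its head into the branch. Generations are counted from $e$, which has
generation zero. If $m\geq2$, the walk that starts at a random edge and
moves repeatedly to a uniformly chosen child is stationary. This
follows from mass transport, because an edge leaving a vertex of degree
$d$ has $d-1$ parents, each of which chooses it with probability
$1/(d-1)$.

Fix an integer $h\geq0$. The \emph{type} of a directed edge is the
finite tree formed by the vertices within distance $h$ of its ends,
with the edge marked and each vertex labeled by its degree. A network
has \emph{range} $h$ if, given the type of an edge and everything
behind it, the law of its branch depends on the type alone. The types
then form a multitype branching process. These are the trees of
Bordenave and Caputo \cite{bc15}, which describe maximally random graphs
with prescribed frequencies of neighborhoods of a given depth. The pair
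correlations of Ref.~\cite{vm03} already have $h=0$. Our two criteria
are the following.

(I) \emph{All networks of finite range with degree distribution $p_d$
are robust if and only if}
\begin{equation}
m\geq2\quad\mbox{and}\quad\langle d^2\rangle=\infty.
\label{critI}
\end{equation}

(II) \emph{All networks with degree distribution $p_d$ are robust if and
only if either}
\begin{equation}
m=2\quad\mbox{and}\quad\langle d\ln d\rangle=\infty,
\label{critIIa}
\end{equation}
\emph{or}
\begin{equation}
m\geq3\quad\mbox{and}\quad\langle d^{1+\epsilon}\rangle=\infty
\ \mbox{ for all }\epsilon>0.
\label{critIIb}
\end{equation}

We begin with the threshold of a given network of finite range. Let
$\pi_a$ be the frequency of type $a$, keeping only types with
$\pi_a>0$. Let $M_{ab}$ be the mean number of children of type $b$ of
an edge of type $a$. Then
\begin{equation}
t_c=\min(1,1/\Lambda),\qquad
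\Lambda=\sup_{a,\,n\geq1}\left[(M^n)_{aa}\right]^{1/n}.
\label{threshold}
\end{equation}
For pair correlations with bounded degrees, $\Lambda$ is the largest
eigenvalue of $C_{dd'}$. To prove Eq.~(\ref{threshold}), start from an
edge of type $a$ and follow its descendants of type $a$ that are
reached by open paths, every $n$ generations. They form a branching
process of mean $t^n(M^n)_{aa}$. Hence $S(t)>0$ when $t\Lambda>1$.

For the converse we must exclude survival by drift through infinitely
many types. Suppose that $S(t)>0$ with $t<1$. A single ray is almost
surely not entirely open. With positive probability the tree therefore
has a vertex with two branches that can each contain an infinite open
path from that vertex. These events are independent, so doubly infinite
open paths occur. Their union has no leaves, and the walk confined to
it, started from a random edge of the union, is stationary. By
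Poincar\'e recurrence it meets its initial type infinitely often. Thus
$\sum_nt^n(M^n)_{aa}=\infty$ for some $a$, which requires
$t\Lambda\geq1$.

Let us now prove (I). We assume that a network of range $h$ has
$m\geq2$ and $S(t)=0$ for some $0<t<1$, and show that
$\langle d^2\rangle<\infty$. Put
\begin{equation}
r=t/2,\qquad \ell=2h+2,\qquad c=r^\ell/2,
\end{equation}
and choose an integer $D$ with $(1-rc)^D\leq1/2$. Call an edge
\emph{quiet} if no degree in its type exceeds $D$. This property does
not depend on the direction of the edge, and there are only finitely
many quiet types. We shall see that paths between quiet edges have
finite total weight, while every vertex of degree $d$ lies on such
paths with weight at least $c^2d(d-1)$.

The types seen by the walk form a Markov chain whose transition
probabilities vanish exactly where $M$ does. It has the stationary
distribution $\pi_a>0$, so all its states are recurrent. Consequently,
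if $b$ can be reached from $a$, then $(M^k)_{ba}>0$ for some $k$. Since
$t\Lambda\leq1$,
\begin{equation}
(M^n)_{ab}(M^k)_{ba}\leq(M^{n+k})_{aa}\leq t^{-n-k}.
\end{equation}
There are finitely many quiet pairs, so there is a constant $B$ such
that, for all $n$,
\begin{equation}
\sum_{a,b\ {\rm quiet}}\pi_a(M^n)_{ab}\leq Bt^{-n}.
\label{quiet}
\end{equation}

Next, for a directed edge $e$, sum over the quiet edges $g$ among $e$
and its descendants, with $|g|$ the generation of $g$. We claim that
almost surely
\begin{equation}
Z(e)\equiv\sum_gr^{|g|}\geq c.
\label{Z}
\end{equation}
As there are no leaves, $e$ has a descendant in generation $h+1$. All
the vertices within distance $h$ of its ends lie in the branch of $e$,
at distance at most $2h+1$ from the head of $e$. So either this
descendant is quiet, or the branch contains a vertex of degree larger
than $D$ at some distance $j<\ell$ from the head of $e$.

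Fix the tree, declare $e$ open, and open the other edges with
probability $r$. Let $Y_k(e)$ be the probability that an open path from
$e$ contains a quiet edge or an edge of generation $k$. We show by
induction on $k$ that $Y_k(e)\geq c$ for all $e$. For $k\leq\ell$ we
have $Y_k\geq r^k\geq c$. For $k>\ell$ the first alternative gives
$Y_k\geq r^{h+1}\geq c$. In the second, the vertex of large degree is
reached with probability $r^j$ and has at least $D$ forward edges, with
disjoint branches. The induction hypothesis then gives
\begin{equation}
Y_k(e)\geq r^j\left[1-(1-rc)^D\right]\geq c.
\end{equation}
Because $S(r)=0$, all open clusters are finite. Letting $k\to\infty$,
we find that a quiet edge is reached with probability at least $c$.
This probability is at most $Z(e)$, which proves Eq.~(\ref{Z}).

Let $e_1,\dots,e_d$ be the edges leaving the root. The sum
$\sum_{i\neq j}Z(e_i)Z(e_j)$ counts the directed paths that begin and
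end with a quiet edge and have the root as an interior vertex. A path
of $n+1$ edges has weight $r^{n-1}$ and $n$ interior vertices. By mass
transport and Eqs.~(\ref{quiet}) and (\ref{Z}),
\begin{align}
c^2\langle d(d-1)\rangle
&\leq\langle d\rangle\sum_{n\geq1}nr^{n-1}
\sum_{a,b\ {\rm quiet}}\pi_a(M^n)_{ab}\nonumber\\
&\leq\frac{B\langle d\rangle}{t}\sum_{n\geq1}\frac{n}{2^{n-1}}<\infty.
\end{align}
Condition (\ref{critI}) is therefore sufficient.

Its necessity already shows up for pair correlations. If
$\langle d^2\rangle<\infty$, the uncorrelated network is fragile. If
$m=1$, we follow the idea of Ref.~\cite{vm03}. Choose $D$ with
$\sum_{d>D}q_d\leq q_1$, join the vertices of degree above $D$ only to
leaves, and pair the other edge ends at random. Every infinite component
has degrees at most $D$, so $t_c\geq1/D$. This completes the proof of
(I), and shows that $m\geq2$ is necessary in (II) as well.

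We turn to correlations of unrestricted range, starting with the
sufficiency of Eq.~(\ref{critIIa}). This part is essentially the
geometric mean bound on the growth of trees \cite{ahl}. We use the
following form of Lyons' theorem \cite{l90}. If
$\sum_{g\in\Pi}s^{|g|}$ is bounded away from zero over all edge sets
$\Pi$ that separate the root of a locally finite tree from infinity,
then the tree percolates for every $t>s$.

Let $w_i$ be the number of children of the $i$th edge of the walk. If
$\langle d\ln d\rangle=\infty$, the stationary sequence $\ln w_i\geq0$
has infinite mean. Fix $s>0$ and apply the ergodic theorem to a
truncation of this sequence. For some constant $B$, the event
\begin{equation}
\prod_{i<n}w_i^{-1}\leq Bs^n\quad\mbox{for all }n
\end{equation}
has positive probability. Fix a tree on which it has conditional
probability $\eta>0$. The product is the probability that the walk uses
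its $n$th edge, and the walk must cross every $\Pi$. Hence
$\eta\leq B\sum_{g\in\Pi}s^{|g|}$, and $t_c\leq s$. As $s$ is
arbitrary, the network is robust.

For $m\geq3$ a packing argument gives more. Suppose that $S(t)=0$ with
$0<t<1$. Take an integer $R\geq1$, put $K=4t^{-2R}$, and mark all
vertices of degree larger than $K$. An edge leaving a marked vertex $v$
is \emph{free} if its branch contains no marked vertex within distance
$2R$ of $v$. In successive rounds we unmark, simultaneously, all marked
vertices that have more than half of their edges free.

Every mark eventually disappears. Indeed, the marks in any finite ball
stabilize. A vertex that stays marked forever thus has at least half of
its edges leading, within $2R$ steps, to vertices that also stay marked.
At least $K/2-1$ of these edges point away from any given starting
vertex. Following them, we embed in the open subgraph a branching
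process of mean at least $(K/2-1)t^{2R}>1$, which contradicts $S(t)=0$.

When $v$ is unmarked, let it claim the vertices at distance exactly $R$
in the branches of its free edges. If $v$ has degree $d$, it claims at
least $(d/2)(m-1)^{R-1}$ vertices. Suppose that a vertex $z$ is claimed
by both $v$ and $v'$, with $v$ unmarked no later than $v'$. Then $v'$
lies in the branch of $v$ that contains $z$, since otherwise it would be
farther than $R$ from $z$. It is also within distance $2R$ of $v$, so
the corresponding edge was not free. Each vertex is therefore claimed at
most once, and mass transport yields
\begin{equation}
\sum_{d>4t^{-2R}}dp_d\leq2(m-1)^{1-R}.
\label{packing}
\end{equation}
This holds for every $R$. Hence $\langle d^{1+\epsilon}\rangle$ is
finite for $\epsilon<\ln(m-1)/[2\ln(1/t)]$, and Eq.~(\ref{critIIb}) is
sufficient. For $p_d\sim d^{-\gamma}$ the same inequality gives a bound
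valid for all correlations,
\begin{equation}
t_c\leq(m-1)^{-1/(2\gamma-4)}.
\end{equation}

It remains to build a fragile network when $m\geq2$ and neither
condition in (II) holds. We surround each hub of degree $d>D$ with a
tree made of $R_d=\lceil\delta\ln d\rceil$ layers of vertices of degree
$m$. This \emph{shield} uses
\begin{equation}
V_d=d\sum_{j=0}^{R_d-1}(m-1)^j
\end{equation}
vertices and leaves $d(m-1)^{R_d}\leq(m-1)V_d$ edge ends, or stubs,
unmatched. For $m=2$ we have $V_d=O(d\ln d)$, and for $m\geq3$ we have
$V_d=O(d^{1+\delta\ln(m-1)})$. We can thus choose $\delta>0$, and then
$D\geq2m$, so that $\sum_{d>D}p_dV_d<p_m$. There are then enough
vertices of degree $m$ to build all the shields. Regard each shielded
hub, and each remaining vertex, as a block, and match the stubs of all
blocks at random, as in the hierarchical configuration model \cite{hcm}.
The result is locally tree-like and has degree distribution $p_d$.

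Take $t<\min[1/D,\exp(-1/\delta)]$, so that $(m-1)t^2\leq t/2$. Enter a
shielded block through a stub, and classify the paths to the other
stubs by the layer at which they turn back. The mean number of stubs
reached by open paths is at most
\begin{equation}
(m-1)\sum_{j\geq0}\left[(m-1)t^2\right]^j
+d\left[(m-1)t^2\right]^{R_d}<2m.
\label{shield}
\end{equation}
For a block consisting of one vertex it is less than $D$. An open edge
between blocks thus gives rise on average to at most $tD<1$ new ones.
Since the blocks are finite, $S(t)=0$. This proves (II).

The two criteria differ on every power law with $2<\gamma\leq3$ and
$m\geq2$. The shielded network is then fragile. Yet any ensemble of
finite range that reproduces its neighborhoods, to however large a
depth, is robust by (I). Matching more and more local statistics, as in
Refs.~\cite{dk,bc15}, therefore need not bring the threshold any closer
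to its true value. The distinction between $m=2$ and $m\geq3$ also
matters. For $p_d\sim d^{-2}(\ln d)^{-3}$, robustness is guaranteed when
$m\geq3$, and the guarantee is lost as soon as $p_2>0$.

We now ask how much of a robust network survives heavy damage. Assume
from here on that $m\geq2$ and that $d^\gamma p_d$ tends to a positive
constant, with $2<\gamma<3$. Set
\begin{equation}
\beta_-=\gamma-1,\qquad\beta_+=\frac{\gamma-1}{3-\gamma}.
\end{equation}

(III) \emph{For all pair correlations, as $t\to0$,}
\begin{equation}
S=O(t^{\beta_-}),\qquad\limsup_{t\to0}\,t^{-\beta_+}S>0.
\label{range}
\end{equation}
\emph{Hence $\beta=\lim\ln S/\ln t$ lies in $[\beta_-,\beta_+]$ whenever
it exists. For each $\beta$ in this interval there is a choice of
$p(d'|d)$ with $S\asymp t^\beta$.}

Here $\asymp$ means equality up to bounded factors. The value $\beta_+$
was found for a maximally disassortative model in Ref.~\cite{mh19}, and
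the assortative models of Ref.~\cite{gdm08} give values down to
$\beta_-$. The new point is that nothing outside this interval can
occur.

With $x_d=1-u_d^{d-1}$, the equations of Ref.~\cite{vm03} read
\begin{gather}
x_d=1-(1-ty_d)^{d-1},\quad y_d=\sum_{d'}p(d'|d)x_{d'},
\label{fixed}\\
S=\sum_dp_d(1-u_d^d),\quad u_d=1-ty_d,
\label{Spair}
\end{gather}
where $q_dp(d'|d)$ is symmetric. We abbreviate Eq.~(\ref{fixed}) as
$x=G_t(x)$. The map $G_t$ is monotone, and the physical solution $x(t)$
is its largest fixed point in $0\leq x\leq1$. This solution is
nondecreasing in $t$ and lies above every $z$ with $z\leq G_t(z)$. Put
$X=\sum_dq_dx_d=\sum_dq_dy_d$. We shall use the estimates
\begin{equation}
\sum_{d>K}q_d\asymp K^{2-\gamma},\quad
\sum_dq_d\min(1,zd)=O(z^{\gamma-2}).
\label{tails}
\end{equation}
From $x_d\leq tdy_d$ we get $X\leq X/2+\sum_{d>1/2t}q_d$, and so
$X=O(t^{\gamma-2})$. Since $S\leq\langle d\rangle tX$, the first part of
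Eq.~(\ref{range}) follows.

To bound $X$ from below we use the fact, familiar from
Ref.~\cite{bjr07}, that the finite clusters cannot be supercritical.
Take $t<1$ and let $W_d=(d-1)u_d^{d-2}>0$. The Jacobian of $G_t$ at
$x(t)$ is $tW_dp(d'|d)$, which is similar to the symmetric nonnegative
matrix
\begin{equation}
J_{dd'}=t\sqrt{q_dW_d}\;p(d'|d)\sqrt{W_{d'}/q_{d'}}.
\end{equation}
Suppose that a finite principal block had an eigenvalue above one, and
let $v\geq0$ be the Perron vector of that block of the Jacobian. For
small $\epsilon>0$ we would have
$x+\epsilon v\leq G_t(x+\epsilon v)$, contradicting the maximality of
$x$. Hence $\|J\|\leq1$ on $\ell^2$.

Apply $J$ to the vector $\sqrt{q_d/W_d}\,(1-x_d)$, whose squared norm is
$\sum_dq_du_d^d/(d-1)\leq1$. This gives
$t^2\sum_dq_dW_d(1-y_d)^2\leq1$. Moreover,
\begin{equation}
(d-1)u_d^{d-1}\leq W_d(1-y_d)^2+2(d-1)y_du_d^{d-1},
\end{equation}
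and the last term is below $1/t$ because
$u_d^{d-1}\leq\exp[-t(d-1)y_d]$. Therefore
\begin{equation}
\sum_dq_d(d-1)(1-x_d)\leq2/t^2.
\end{equation}
It follows that $X\geq\sum_{d>K}q_d-2/[t^2(K-1)]$ for every $K>1$.
Taking for $K$ a large constant times $t^{-2/(3-\gamma)}$, we find a
constant $c'>0$ such that, for small $t$,
\begin{equation}
X\geq c't^{\beta_+-1}.
\label{Xlow}
\end{equation}

At a single value of $t$ this does not give $S\asymp tX$, since the
infinite cluster may be concentrated on the hubs. We need to compare
different values of $t$. For any vector $0\leq x\leq1$ define
\begin{gather}
Q(x)=\sum_{d,d'}q_dp(d'|d)x_dx_{d'},\\
\Psi(x)=\sum_dq_d\int_0^{x_d}\left[1-(1-s)^{1/(d-1)}\right]ds,
\end{gather}
and the Bethe-type functional $F_t(x)=Q(x)/2-\Psi(x)/t$. Suppose that
$z=G_r(x)\leq x$, and let $y$ be computed from $x$ as in
Eq.~(\ref{fixed}). Then
\begin{equation}
\frac{Q(x)-Q(z)}{2}\leq\sum_dq_d(x_d-z_d)y_d
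\leq\frac{\Psi(x)-\Psi(z)}{r}.
\end{equation}
The first inequality uses symmetry and $z\leq x$. The second holds
because the integrand of $\Psi$ is increasing and equals $ry_d$ at
$s=z_d$. Thus $F_r(z)\geq F_r(x)$. For $r=t/2$ the iterates of $G_r$
starting at $x(t)$ decrease and stay above $x(r)$, so they converge to
$x(r)$. With $F(t)=F_t(x(t))$, dominated convergence gives
\begin{equation}
F(t/2)\geq F_{t/2}(x(t))=F(t)-\Psi(x(t))/t.
\label{halving}
\end{equation}

At the fixed point, the integral in $\Psi$ equals
$(1-u_d^d)/d-ty_d(1-x_d)$. Hence $\Psi=S/\langle d\rangle-t(X-Q)$, with
$Q\leq X$. This implies
\begin{equation}
\Psi\leq\frac{S}{\langle d\rangle},\qquad
\frac X2-\frac{S}{\langle d\rangle t}\leq F\leq\frac X2.
\end{equation}
We iterate Eq.~(\ref{halving}) along $t_k=2^{-k}t$ and use
$X(t_k)\to0$ to obtain
\begin{equation}
\langle d\rangle X(t)\leq4\sum_{k\geq0}\frac{S(t_k)}{t_k}.
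\label{sumrule}
\end{equation}
If $S=o(t^{\beta_+})$, the right side is $o(t^{\beta_+-1})$, in
contradiction with Eq.~(\ref{Xlow}). This proves Eq.~(\ref{range}).

To realize every exponent, we mix assortative and disassortative
correlations. Choose $d_0\geq m$ with $\sum_{d>d_0}q_d\leq q_m$, and
$0\leq\theta\leq(\gamma-1)/2$. For $d>d_0$ set
\begin{equation}
p(d|d)=\tfrac12d^{-\theta},\qquad p(m|d)=1-\tfrac12d^{-\theta},
\end{equation}
and pair the remaining edge ends at random. Let $L=t^{-1/(1-\theta)}$.
The degrees up to $d_0$ contribute at most $td_0X$ to $X$, and
$x_m\leq tmX/q_m$. For $d_0<d\leq L$ we have $x_d\leq x_d/2+tdx_m$, so
$x_d=O(dt^2X)$. By Eq.~(\ref{tails}),
\begin{equation}
X=O\left((t^2X)^{\gamma-2}+L^{2-\gamma}\right).
\end{equation}
Hence $X=O(t^{\beta_+-1}+L^{2-\gamma})$, and the second term dominates
in the chosen range of $\theta$. Thus $S=O(tL^{2-\gamma})$.

In the other direction, $t(d-1)p(d|d)\geq2$ for
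$d\geq8^{1/(1-\theta)}L$. The vector $z$ equal to $1/2$ on these
degrees and to zero elsewhere satisfies $z\leq G_t(z)$, so
$x_d\geq1/2$ on them. Then $q_my_m=\sum_dq_dp(m|d)x_d$ is at least a
constant times $L^{2-\gamma}$, and $S\geq p_mty_m$. Therefore
$S\asymp t^\beta$ with
\begin{equation}
\beta=1+\frac{\gamma-2}{1-\theta},
\end{equation}
which runs from $\beta_-$ to $\beta_+$. This completes the proof of
(III).

The bound $\beta_+$ is special to pair correlations. Give all the
shields the same depth $R$. The blocks are then the balls of radius $R$
around the hubs, so the type with $h=R$ locates an edge within its
block. The network has range $R$ and is robust by (I). Let $\rho$ be
the probability that a stub leads, through an open edge, to an infinite
cluster on the other side. Separating the paths that avoid the next hub
from those that use it, Eqs.~(\ref{shield}) and (\ref{tails}) give
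$\rho\leq tD\rho+O(t^{R+1}\rho^{\gamma-2})$. A block has $O(d)$ vertices
and stubs, and can join an infinite cluster only through a stub. Thus
\begin{equation}
S=O(\rho^{\gamma-2})=O\left(t^{(R+1)(\gamma-2)/(3-\gamma)}\right),
\end{equation}
and the exponent grows without bound with the range.

These results apply to epidemics of the Susceptible-Infected-Removed
class with a fixed infectious period. Such epidemics map onto bond
percolation, with $t$ the transmission probability and $S$ the
probability of an unbounded outbreak \cite{grass}. By (I), the absence
of an epidemic threshold found in Ref.~\cite{bpv03} for $m\geq2$ and
$\langle d^2\rangle=\infty$ persists under correlations of any finite
order, however strong. By (II), a threshold can be restored without
clustering or geometry and without changing any degree. It is enough to
keep each hub at the center of a shield whose depth is logarithmic in
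its degree.

In summary, we have characterized the degree distributions that
guarantee resilience to random damage in locally tree-like graphs, for
correlations of finite and of unrestricted range. For power laws with
$2<\gamma<3$ and no leaves, the range of the correlations separates
three behaviors. Pair correlations leave the graph robust and confine
$\beta$ to the interval $[\gamma-1,(\gamma-1)/(3-\gamma)]$.
Correlations of longer but finite range still leave it robust, although
the surviving fraction can vanish faster than any prescribed power.
Only correlations of unbounded range can make it fragile.

\end{document}
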